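\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vep}{\varepsilon}
\newcommand{\mcal}{\mathcal{M}}
\newcommand{\pcal}{\mathcal{P}}
\newcommand{\tcal}{\mathcal{T}}
\newcommand{\dcal}{\mathcal{D}}
\newcommand{\ccal}{\mathcal{C}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\ucal}{\mathcal{U}}
\newcommand{\nt}{\nabla_{\theta}}
\newcommand{\Sub}{\underline{S}}
\newcommand{\ups}{\operatorname{lim\,sup}^{\star}}
\newcommand{\lows}{\operatorname{lim\,inf}_{\star}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

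\allowdisplaybreaks
\numberwithin{equation}{section}

\title[Sharp well-posedness for oblique transmission problems]{Oblique transmission problems with variable coefficients: the sharp condition for well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove existence and uniqueness of viscosity solutions to fully nonlinear oblique transmission problems with variable coefficients and curved interfaces, provided the bulk equations obey the usual comparison principle. We also determine exactly which moduli of continuity of the transmission operator guarantee uniqueness. Every modulus of order $o(1/|\log r|)$ does. The modulus $1/|\log r|$ does not, even for a flat interface, a linear transmission condition, and constant coefficients in the bulk.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In a transmission problem, two elliptic equations hold in adjacent regions and are linked by a first order condition on the surface between them. Erneta~\cite{E1} recently proved that such problems are well posed when both the equations and the link are fully nonlinear, the coefficients are constant, and the surface is flat. He left the case of variable coefficients open. Here we solve that problem and find how much continuity the link must have.

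\subsection{Framework and motivation}
Let $n\geq 2$, and let $\Gamma\subset\R^n$ be a $C^1$ hypersurface which is the common boundary of two disjoint open sets $\dcal^{\pm}$, with $\R^n=\dcal^+\cup\Gamma\cup\dcal^-$. Its unit normal $\nu$ points into $\dcal^+$. A bounded open set $\Omega$ is then divided into the phases $\Omega^\pm=\Omega\cap\dcal^\pm$. We write $u^\pm$ for the restriction of $u$ to $\dcal^\pm\cup\Gamma$ and, for a fixed parameter $0\leq\theta\leq1$, we set
\[
\nt u:=(\nabla u^+,\theta\nabla u^-)\in\R^n\times\R^n .
\]
We study the problem
\begin{equation}\label{eq:main}
\begin{cases}
F^\pm(D^2u,x)=f^\pm(x)&\text{in }\Omega^\pm,\\
G(\nt u,x)=g(x)&\text{on }\Gamma\cap\Omega,
\end{cases}
\end{equation}
with Dirichlet data on $\partial\Omega$. The operators and the right-hand sides are continuous for $x$ in $\overline\Omega\cap\overline{\dcal^\pm}$ and $\overline\Omega\cap\Gamma$, respectively.

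Problem~\eqref{eq:main} describes a controlled diffusion which is reflected, transmitted, or pushed sideways when it meets $\Gamma$. The dependence of $G$ on $x$ lets these effects vary along the interface. It also appears whenever a curved interface is flattened. For $\theta=0$ we recover the oblique derivative problem in $\Omega^+$.

Fix $0<\lambda\leq\Lambda$ and $\mu\geq0$. Let $\mcal^\pm$ be the Pucci operators with constants $\lambda,\Lambda$. For $\xi=(\xi^+,\xi^-)$, let $\tcal^+_\nu(\xi)$ and $\tcal^-_\nu(\xi)$ be the supremum and the infimum of $\gamma^+\cdot\xi^+-\gamma^-\cdot\xi^-$ over all vectors with $\lambda\leq\gamma^\pm\cdot\nu\leq\Lambda$ and $|\gamma^\pm-(\gamma^\pm\cdot\nu)\nu|\leq\mu$. The operators are always assumed to be \emph{uniformly elliptic}:
\begin{equation}\label{eq:ell}
\begin{gathered}
\mcal^-(N)\leq F^\pm(M+N,x)-F^\pm(M,x)\leq\mcal^+(N),\\
\tcal^-_{\nu(x)}(\eta)\leq G(\xi+\eta,x)-G(\xi,x)\leq\tcal^+_{\nu(x)}(\eta).
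\end{gathered}
\end{equation}
Up to the values of the constants, this is the notion used in~\cite{E1}.

\subsection{State of the art}
Viscosity solutions of transmission problems with fully nonlinear bulk equations were studied by De~Silva-Ferrari-Salsa~\cite{DFS} and Soria~Carro-Stinga~\cite{SS}, for a linear relation between the two normal derivatives. The second paper proves well-posedness for flat interfaces and regularity for curved ones; see also the recent estimates of Hayashi-Takimoto~\cite{HT}.

Nonlinear oblique conditions were introduced in~\cite{E1}. Theorem~1.1 there gives existence and uniqueness for $\Omega=B_1$, $\Gamma=\{x_n=0\}$, and $F^\pm,G$ independent of $x$. The companion paper~\cite{E2} proves piecewise $C^{1,\alpha}$ regularity in that setting. It extends the estimate to H\"older coefficients for a restricted class of solutions, and it announces a version for curved interfaces.

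For the oblique derivative problem, the method of doubling variables gives comparison when the boundary operator is at least Lipschitz in $x$ (Ishii~\cite{I}, Barles~\cite{B}), and Li-Zhang~\cite{LZ} obtained $C^{1,\alpha}$ estimates for H\"older vector fields. Related junction conditions for Hamilton-Jacobi equations are treated in~\cite{BC,FIM,LS}.

\subsection{Main results}
A \emph{modulus} is a continuous, concave, nondecreasing function on $[0,\infty)$ that vanishes exactly at $0$. Given a modulus $\omega$, we consider the following hypotheses, in which $L$ is any constant.
\begin{enumerate}[label=(H\arabic*)]
\item $|G(\xi,x)-G(\xi,y)|\leq L\,\omega(|x-y|)(1+|\xi|)$.
\item The normal $\nu$ has a modulus of continuity $\omega_\Gamma$ with $\int_0^r\omega_\Gamma(s)\frac{ds}{s}\leq L\,\omega(r)$ for $r\leq1$.
\item $|F^\pm(M,x)-F^\pm(M,y)|\leq\sigma(|x-y|)(1+\|M\|)$ for some modulus $\sigma$. Moreover, in each ball $B\Subset\Omega^\pm$, a semicontinuous subsolution of $F^\pm=f^\pm$ lies below a semicontinuous supersolution if it does so on $\partial B$.
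\item The set $\R^n\setminus\overline\Omega$ has positive upper density at each point of $\partial\Omega$, and so does $\dcal^+\setminus\overline\Omega$ at each point of $\partial\Omega\cap\Gamma$. If $\theta=0$, no component of $\dcal^+$ is contained in $\overline\Omega$.
\end{enumerate}
The second part of (H3) does not involve the interface, and any local comparison principle for~\eqref{eq:main} must contain it. It holds for constant coefficients and, more generally, when $\sigma(r)=Cr^\beta$ with $\beta>1/2$; see~\cite[Section~III]{IL} and~\cite{CIL}. The density conditions hold if $\partial\Omega$ is Lipschitz and disjoint from $\Gamma$, or $C^1$ and transversal to $\Gamma$. The last part of (H4) excludes a pure oblique derivative problem, to whose solutions one can add constants.

The decisive condition on the modulus is
\begin{equation}\label{eq:star}
\liminf_{r\downarrow0}\ \omega(r)\exp\left(C\int_r^1\frac{\omega(s)}{s}\,ds\right)=0\qquad\text{for every }C>0.
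\end{equation}

\begin{thm}[Existence and uniqueness]\label{thm:wp}
Assume {\rm(H1)--(H4)} with a modulus $\omega$ satisfying~\eqref{eq:star}. Then for each $\phi\in C(\partial\Omega)$ there is exactly one viscosity solution $u\in C(\overline\Omega)$ of~\eqref{eq:main} with $u=\phi$ on $\partial\Omega$.
\end{thm}

\begin{thm}[Sharpness]\label{thm:sharp}
Let $\omega$ be a modulus that does not satisfy~\eqref{eq:star}, let $n\geq2$, and let $0\leq\theta\leq1$. There are a constant-coefficient uniformly elliptic operator $F$, a linear uniformly elliptic operator $G$ satisfying {\rm(H1)}, and $\phi\in C(\partial B_1)$ such that
\[
\begin{cases}
F(D^2u)=0&\text{in }B_1\cap\{x_n\neq0\},\\
G(\nt u,x)=0&\text{on }B_1\cap\{x_n=0\},\\
u=\phi&\text{on }\partial B_1
\end{cases}
\]
has two distinct viscosity solutions in $C(\overline B_1)$.
\end{thm}

Thus~\eqref{eq:star} is necessary and sufficient, for every $n\geq 2$ and every $\theta$. It holds when $\omega(r)=o(1/|\log r|)$, because the integral is then $o(\log|\log r|)$. This covers all Dini moduli and all $C^{1,\alpha}$ interfaces. It fails when $\omega(r)\geq c/|\log r|$ near $0$. In particular, the natural extension of~\cite[Theorem~1.1]{E1} to continuous coefficients is false. Existence alone needs no condition on the modulus of $G$ (Proposition~\ref{prop:largest}). We do not claim that the hypothesis (H2) on the interface is optimal.

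Our proof of comparison takes place at a point of $\Gamma$ where a subsolution touches a supersolution. We run the perturbation method of Caffarelli~\cite{C} on the ordered pair, although neither function is a solution. The model problems are those of~\cite{E1,E2}. At scale $r$ we obtain a common piecewise linear approximation, with slope at most $C\exp(C\int_r^1\omega(s)\,ds/s)$. These slopes may diverge, but~\eqref{eq:star} makes the error in the transmission condition tend to zero along a sequence of scales. Estimates for a subsolution-supersolution pair already appear in Ishii-Lions~\cite{IL}. Simultaneous blow-ups were used for junction and boundary conditions by Lions-Souganidis~\cite{LS} and Forcadel-Imbert-Monneau~\cite{FIM}.

The counterexample superposes oscillations at geometrically increasing frequencies, as do the constructions of singular elliptic measures in~\cite{CFK,MM}. Here the bulk operator is fixed and explicit, and the amplitude of each oscillation is chosen in terms of the solution built so far.

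\subsection{Notation}
We write $x=(x',x_n)$, $T=\{x_n=0\}$, $T_r=B_r\cap T$, $B_r^\pm=B_r\cap\{\pm x_n>0\}$, and $Q_r=\{|x'|<r,\ |x_n|<r\}$. We set $\tcal^\pm=\tcal^\pm_{e_n}$, and $\pcal^\pm$ are the Pucci operators with constants $\lambda/2,2\Lambda$. A \emph{piecewise linear} function is a continuous function that is linear on each side of $T$; it vanishes at $0$. Upper and lower semicontinuous are abbreviated u.s.c.\ and l.s.c. The half-relaxed limits are denoted by $\ups$ and $\lows$, and the semicontinuous envelopes by $u^\star$ and $u_\star$; see~\cite{CIL}. A \emph{universal} constant depends only on $n,\lambda,\Lambda,\mu$.

\subsection{Outline}
Section~\ref{sec:visc} contains definitions and stability properties, and Section~\ref{sec:max} the maximum principle with two of its consequences. We prove comparison in Section~\ref{sec:comp} and complete the proof of Theorem~\ref{thm:wp} in Section~\ref{sec:perron}. Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:sharp}.

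\section{Viscosity solutions to transmission problems}\label{sec:visc}

In Sections~\ref{sec:visc}--\ref{sec:perron}, the hypotheses of Theorem~\ref{thm:wp} are in force unless stated otherwise.

\begin{defn}
A continuous function $\varphi$ is \emph{admissible} if $\varphi^\pm$ are $C^2$ off $\Gamma$ and $C^1$ up to $\Gamma$. An u.s.c.\ function $u$ is a \emph{subsolution} of~\eqref{eq:main} if, whenever an admissible $\varphi$ touches $u$ from above at $x_0$,
\[
F^\pm(D^2\varphi(x_0),x_0)\geq f^\pm(x_0)\ \text{ if }x_0\in\Omega^\pm,\qquad G(\nt\varphi(x_0),x_0)\geq g(x_0)\ \text{ if }x_0\in\Gamma\cap\Omega.
\]
\emph{Supersolutions} are l.s.c.\ and are defined symmetrically. A \emph{solution} is both.
\end{defn}

All differential inequalities below are meant in this sense. For $C_0\geq0$ we write $u\in\Sub(C_0)$ if $u$ is u.s.c.\ and
\[
\mcal^+(D^2u)\geq-C_0\ \text{ off }\Gamma,\qquad\tcal^+_\nu(\nt u)\geq-C_0\ \text{ on }\Gamma.
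\]
This class contains the constants and is closed under finite maxima. If $C_0$ bounds $|F^\pm(0,\cdot)-f^\pm|$ and $|G(0,\cdot)-g|$, it contains all subsolutions of~\eqref{eq:main} and the negatives of all supersolutions.

We shall often \emph{flatten} the interface at a point $x_0\in\Gamma$. Choose coordinates with $x_0=0$ and $\nu(x_0)=e_n$, so that $\Gamma$ is locally a graph $x_n=\psi(x')$. With an even mollifier $\varrho$ on $\R^{n-1}$, consider the standard map
\[
x=\Phi(y)=\Big(y',\,y_n+\int\psi(y'-y_nz)\varrho(z)\,dz\Big).
\]
It is a $C^1$ diffeomorphism near $0$, is smooth off $T$, and sends $\{\pm y_n>0\}$ to $\dcal^\pm$. Moreover,
\[
|D\Phi-I|\leq C\omega_\Gamma(|y|),\qquad|D^2\Phi|\leq C\omega_\Gamma(|y_n|)/|y_n|.
\]
The last bound holds because each second derivative is $y_n^{-1}$ times the integral of $\nabla\psi(y'-y_nz)$ against a kernel of mean zero. By concavity and (H2), $\omega_\Gamma\leq L\omega$ on $[0,1]$. Put $F_0^\pm=F^\pm(\cdot,x_0)-F^\pm(0,x_0)$. For $\varphi$ admissible and $\tilde\varphi=\varphi\circ\Phi$, the chain rule gives
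\begin{equation}\label{eq:flat}
\begin{aligned}
|F^\pm(D^2\varphi,x)-f^\pm(x)-F_0^\pm(D^2\tilde\varphi)|&\leq\sigma_0(|y|)\|D^2\tilde\varphi\|+\kappa(|y_n|)(1+|\nabla\tilde\varphi|),\\
|G(\nt\varphi,x)-G(\nt\tilde\varphi,x_0)|&\leq C\omega(|y|)(1+|\nt\tilde\varphi|),
\end{aligned}
\end{equation}
where $\sigma_0$ is a modulus, $\kappa(t)=C\omega_\Gamma(t)/t$, and
\begin{equation}\label{eq:kappa}
\int_0^r\kappa\leq C\omega(r).
\end{equation}
The same applies to the operators defining $\Sub(C_0)$.

Call \emph{weight} any continuous, nonincreasing, integrable function $\kappa\geq0$ on $(0,1]$. After flattening, functions in $\Sub(C_0)$ satisfy near $0$, for some weight,
\begin{equation}\label{eq:bulk}
\pcal^+(D^2u)+\kappa(|y_n|)(1+|\nabla u|)\geq0\qquad\text{off }T.
\end{equation}
The next barrier is a variant of the one in~\cite[Lemma~2.6]{E1}, corrected for the unbounded drift.

\begin{lem}\label{lem:barrier}
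Let $\ell$ be piecewise linear and $0<\eta\leq1$. Suppose that $\int_0^r\kappa$ is small enough, depending on $\ell$ and $\eta$. Then there is an admissible $\varphi$ on $\overline Q_r$ such that
\[
\varphi(0)=0,\qquad|\nabla\varphi^\pm-\nabla\ell^\pm|\leq3\eta,\qquad\varphi\geq\ell+c\eta r\ \text{ on }\partial Q_r,
\]
with $c>0$ universal, and $\pcal^+(D^2\varphi)+\kappa(|y_n|)(1+|\nabla\varphi|)<0$ off $T$.
\end{lem}

\begin{proof}
Let $K''=\kappa$ with $K(0)=K'(0)=0$. Put $c=\lambda/(32n\Lambda)$, $A=2(4+\Lip\ell)/\lambda$, and
\[
\varphi=\ell+\eta\Big(|y_n|-\frac{y_n^2}{2r}+\frac{2c|y'|^2}{r}\Big)-AK(|y_n|).
\]
If $AK'(r)\leq c\eta$, the first three properties follow by inspection. Finally,
\[
\pcal^+(D^2\varphi)\leq-\frac\lambda2\Big(\frac\eta r+A\kappa\Big)+8nc\Lambda\frac\eta r<-(4+\Lip\ell)\kappa\leq-(1+|\nabla\varphi|)\kappa.\qedhere
\]
\end{proof}

\begin{prop}[Closedness]\label{prop:closed}
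Let $u_j$ be u.s.c.\ and uniformly bounded above near $0$. Assume that they satisfy~\eqref{eq:bulk} with weights such that $\lim_{r\downarrow0}\limsup_j\int_0^r\kappa_j=0$, and that $G_j(\nt u_j,y)\geq0$ on $T$. Here $G_j$ are continuous functions converging locally uniformly to $G_\infty$. If $\overline u=\ups u_j$ is finite at $0$ and
\[
\overline u(y)\leq\overline u(0)+\ell(y)+o(|y|)
\]
for a piecewise linear $\ell$, then $G_\infty(\nt\ell,0)\geq0$.
\end{prop}

\begin{proof}
We may assume $\overline u(0)=0$ and, along a subsequence, $u_j(y_j)\to0$ with $y_j\to0$. Fix $\eta$ and then a small $r$. For large $j$, Lemma~\ref{lem:barrier} gives a barrier $\varphi_j$ for the weight $\kappa_j$, and $u_j\leq\ell+c\eta r/2$ on $\partial Q_r$. Since $(u_j-\varphi_j)(y_j)\to0$, the maximum of $u_j-\varphi_j$ over $\overline Q_r$ is attained at an interior point $z_j$. By~\eqref{eq:bulk}, $z_j\in T$. Hence $G_j(\nt\varphi_j(z_j),z_j)\geq0$. Let $j\to\infty$, $r\downarrow0$, and $\eta\downarrow0$, in this order.
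\end{proof}

\begin{rem}\label{rem:closed}
Together with the classical stability result in the bulk, this shows that upper half-relaxed limits of subsolutions are subsolutions. To obtain the inequality at a point $x_0$, it is enough that the $u_j$ satisfy theirs on $\{u_j>a\}$ for some $a<\overline u(x_0)$, since the contact points lie there.

If $\Gamma$ is flat, we can take $\kappa$ constant, and the barriers are piecewise quadratic. The proposition, applied to a constant sequence, then shows that our definition agrees with that of~\cite{E1,E2}.
\end{rem}

Applying Lemma~\ref{lem:barrier} to the first order expansion of a test function, with $\eta$ and $r$ small, we also obtain the following.

\begin{cor}\label{cor:strict}
Let an admissible $\varphi_0$ touch an u.s.c.\ function $w$ from above at $x_0\in\Gamma$. Suppose $\mathcal G(\nt\varphi_0(x_0),x_0)<0$ for a continuous function $\mathcal G$, and let $C_0\geq0$. There are arbitrarily small neighborhoods $Q$ of $x_0$, and admissible functions $\varphi$ on $\overline Q$ with uniformly bounded gradients, such that
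\begin{gather*}
\varphi(x_0)=w(x_0),\qquad\varphi>w\ \text{ on }\partial Q,\\
\mcal^+(D^2\varphi)<-C_0\ \text{ in }Q\setminus\Gamma,\qquad\mathcal G(\nt\varphi,x)<0\ \text{ on }\overline Q\cap\Gamma.
\end{gather*}
\end{cor}

A \emph{model} is a triple $(F^\pm,G)$ of constant-coefficient operators that vanish at zero and satisfy~\eqref{eq:ell} with $\nu=e_n$. The set of models is compact under locally uniform convergence.

\begin{defn}
An u.s.c.\ function $u$ in $B_1$ is a \emph{$\delta$-subsolution} of a model $(F^\pm,G)$ if, for some weight with $\int_0^1\kappa\leq\delta$,
\[
\begin{cases}
F^\pm(D^2u)\geq-\delta\|D^2u\|-\kappa(|y_n|)(1+|\nabla u|)&\text{in }B_1^\pm,\\
G(\nt u)\geq-\delta(1+|\nt u|)&\text{on }T_1.
\end{cases}
\]
We define \emph{$\delta$-supersolutions} symmetrically. When no model is named, we mean $(\mcal^+,\tcal^+)$.
\end{defn}

Note that $\kappa(t)\leq\delta/t$. If $u$ is a $\delta$-subsolution of some model, or $-u$ is a $\delta$-supersolution, then $u(y_0+r\,\cdot)$ is a $\delta$-subsolution for $y_0\in T_1$ and $0<r\leq1-|y_0|$. By~\eqref{eq:flat}, if $u\in\Sub(C_0)$, then $u(\Phi(r\,\cdot))$ is a $\delta(r)$-subsolution, where $\delta(r)\to0$ as $r\downarrow0$, independently of $u$.

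We use the following results of Erneta. Part (i) combines Theorems~1.1, 3.1, and~4.3 of~\cite{E1}, and part (ii) is Theorem~1.3 of~\cite{E2}.

\begin{thm}[\cite{E1,E2}]\label{thm:model}
Let $(F^\pm,G)$ be a model and $\phi\in C(\partial B_1)$.
\begin{enumerate}[label=\rm(\roman*)]
\item There is a solution $h\in C(\overline B_1)$ of $F^\pm(D^2h)=0$ in $B_1^\pm$, $G(\nt h)=0$ on $T_1$, with $h=\phi$ on $\partial B_1$. A bounded u.s.c.\ subsolution on $\overline B_1$ that is at most $\phi$ on $\partial B_1$ lies below $h$. The symmetric statement holds for supersolutions.
\item $\|h^\pm\|_{C^{1,\alpha}(\overline{B^\pm_{1/2}})}\leq C\|h\|_{L^\infty}$ with $\alpha,C>0$ universal, and $G(\nt h)=0$ holds classically.
\end{enumerate}
\end{thm}

\section{The maximum principle}\label{sec:max}

We start with a version of Hopf's lemma.

\begin{lem}\label{lem:hopf}
Let $w\leq0$ be u.s.c.\ in $B_1$, with $w(0)=0$ and $\pcal^+(D^2w)+\kappa(y_n)|\nabla w|\geq0$ in $B_1^+$. Then either $w\equiv0$ in $B_1^+$, or $w$ is touched from above at $0$ by an admissible $\varphi$ with $\nabla\varphi^+(0)=-\vep e_n$, $\vep>0$, and $\nabla\varphi^-(0)=0$.
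\end{lem}

\begin{proof}
If $w\not\equiv0$ in $B_1^+$, then $w<0$ there by the strong maximum principle. With $K$ as in Lemma~\ref{lem:barrier} and $t=\max\{y_n,0\}$, let
\[
\beta=t+\frac{t^2}{h}+\frac{10}{\lambda}K(t)-16h|y'|^2,\qquad Z=\{|y'|<1/2,\ 0<y_n<h\}.
\]
For $h$ small, we have $|\nabla\beta|\leq5$ and $\pcal^-(D^2\beta)>5\kappa$ in $Z$, and $\beta\leq0$ on the bottom and the side of $Z$. The maximum of $w$ on the top of $Z$ is negative. Hence, for small $\vep$, the inequality $w\leq-\vep\beta$ holds on $\partial Z$, and therefore in $Z$. It also holds for $y_n\leq0$, where $\beta\leq0$. Take $\varphi=-\vep\beta$.
\end{proof}

Since $\tcal^+(-\vep e_n,0)<0$, the second alternative is excluded if $\tcal^+(\nt w)\geq0$ at $0$.

\begin{prop}[Maximum principle]\label{prop:max}
If $w\in\Sub(0)$ in $\R^n$ and $w=0$ outside $\overline\Omega$, then $w\leq0$.
\end{prop}

\begin{proof}
Otherwise the set $Z$ where $w$ attains its maximum is a nonempty compact subset of $\overline\Omega$. It contains the closure of each component of $\R^n\setminus\Gamma$ that it meets. In particular, it meets $\Gamma$. By Lemma~\ref{lem:hopf} and flattening, $Z$ contains $\dcal^+$ near each point of $Z\cap\Gamma$. If $\theta=0$, this contradicts (H4). If $\theta>0$, the same argument applies on the side of $\dcal^-$. Then $Z$ is open, which is impossible.
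\end{proof}

We recall the weak Harnack inequality. If $w\geq0$ is l.s.c.\ and $\pcal^-(D^2w)\leq\delta(1+|\nabla w|)$ in $B_1$ with $\delta\leq1$, then $\|w\|_{L^p(B_{1/2})}\leq C(\inf_{B_{1/2}}w+\delta)$, with $p,C>0$ universal. See~\cite[Theorem~4.8]{CC} and~\cite{T}; the semicontinuous case follows by inf-convolution.

\begin{lem}\label{lem:measure}
Let $u_j$ be $\delta_j$-subsolutions with $\delta_j\to0$ and $\limsup_j\sup_{B_1}u_j\leq0$. If $u_j(y_j)\to0$ for some $y_j\to0$, then $u_j\to0$ in measure in $B_1^+$.
\end{lem}

\begin{proof}
The upper half-relaxed limit of any subsequence is a $0$-subsolution with maximum $0$ at the origin. By Lemma~\ref{lem:hopf}, it vanishes in $B_1^+$. Hence $\sup_Bu_j\to0$ for every ball $B\subset B_1^+$. Now apply the weak Harnack inequality to $\sup_{B_1}u_j-u_j$ in balls compactly contained in $B_1^+$.
\end{proof}

An inequality $u_j\leq v_j$ does not in general give $\ups u_j\leq\lows v_j$. For subsolutions below supersolutions it does, along a subsequence. This fact will take the place of equicontinuity.

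\begin{lem}[Preservation of order]\label{lem:order}
Let $u_j\leq v_j$, with $u_j$ and $-v_j$ uniformly bounded above. Assume that $u_j$ and $-v_j$ are $\delta_j$-subsolutions in $B_1$ with $\delta_j\to0$, or that they belong to $\Sub(C_0)$ in $\Omega$. Then $\ups u_j\leq\lows v_j$ along a subsequence.
\end{lem}

\begin{proof}
Pass to a subsequence for which $\sup_Bu_j$ and $\inf_Bv_j$ converge in $[-\infty,\infty]$ for every rational ball $B$ in the domain. Let $\overline u$ and $\underline v$ be the two half-relaxed limits. Then for each $x_0$ there are $x_j,z_j\to x_0$ such that $u_j(x_j)\to\overline u(x_0)$ and $v_j(z_j)\to\underline v(x_0)$ along the whole subsequence.

Suppose $\overline u(x_0)>\underline v(x_0)$, so that both are finite. Dilate around $x_0$ at scales $r_j\to0$ with $|x_j-x_0|+|z_j-x_0|=o(r_j)$, after flattening if necessary. If $x_0$ lies on the interface, Lemma~\ref{lem:measure} shows that the dilations of $u_j$ and $v_j$ converge in measure in $B_1^+$ to $\overline u(x_0)$ and $\underline v(x_0)$. If it does not, the weak Harnack inequality gives the same in $B_{1/2}$. Either conclusion contradicts $u_j\leq v_j$.
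\end{proof}

\section{Comparison principle and uniqueness}\label{sec:comp}

The first step is an improvement of flatness for an ordered pair with a contact point.

\begin{lem}\label{lem:improve}
There are constants $\delta,\tau\in(0,1)$ and $C_1$, independent of the model, with the following property. Let $u$ be a $\delta$-subsolution and $v$ a $\delta$-supersolution of a model $(F^\pm,G)$, with
\[
u\leq v,\qquad u\leq1,\qquad v\geq-1\quad\text{in }B_1,\qquad u(0)=v(0)=0.
\]
Then there is a piecewise linear $\ell$ with $G(\nt\ell)=0$, $\Lip\ell\leq C_1$, and
\[
u\leq\ell+\tau/2,\qquad v\geq\ell-\tau/2\qquad\text{in }B_\tau.
\]
\end{lem}

\begin{proof}
The universal constants $\tau$ and $C_1$ are specified below. Suppose that there are counterexamples $u_j,v_j,(F_j^\pm,G_j)$ with $\delta_j\to0$. Along a subsequence, the models converge to some $(F^\pm,G)$ and the conclusion of Lemma~\ref{lem:order} holds. Set
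\[
\overline u=\max\{\ups u_j,-1\},\qquad\underline v=\min\{\lows v_j,1\}.
\]
By Proposition~\ref{prop:closed}, these are a subsolution and a supersolution of the limit model. They satisfy $-1\leq\overline u\leq\underline v\leq1$. Since $\overline u(0)\geq0\geq\underline v(0)$, both vanish at $0$.

By Hahn's insertion theorem, there is a continuous function on $\partial B_{1/2}$ between $\overline u$ and $\underline v$. Let $h$ solve the limit model in $B_{1/2}$ with these boundary values. Theorem~\ref{thm:model} gives $\overline u\leq h\leq\underline v$, so $h(0)=0$. It also gives a piecewise linear $\ell$ with
\[
G(\nt\ell)=0,\qquad\Lip\ell\leq C,\qquad|h-\ell|\leq C|y|^{1+\alpha}\ \text{ in }B_{1/4},
\]
where $C$ is universal. Fix $\tau<1/4$ with $C\tau^\alpha\leq1/4$, and let $C_1=C+1$. For large $j$ we have $u_j\leq\ell+\tau/3$ and $v_j\geq\ell-\tau/3$ on $\overline B_\tau$. By ellipticity there are $c_j\to0$ such that $\ell_j=\ell+c_j\max\{y_n,0\}$ satisfies $G_j(\nt\ell_j)=0$. For large $j$, the function $\ell_j$ has all the required properties, a contradiction.
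\end{proof}

The next proposition is where condition~\eqref{eq:star} enters.

\begin{prop}\label{prop:contact}
Let $u$ be an u.s.c.\ subsolution and $v$ a l.s.c.\ supersolution of the bulk equations near $x_0\in\Gamma\cap\Omega$, with $u\leq v$ and $u(x_0)=v(x_0)$. If
\[
G(\nt u,x)\geq g_1,\qquad G(\nt v,x)\leq g_0\qquad\text{on $\Gamma$ near }x_0
\]
for some constants $g_0,g_1$, then $g_1\leq g_0$.
\end{prop}

\begin{proof}
Suppose $g_1>g_0$. Flatten at $x_0$, subtract $u(x_0)$ from both functions, and put $G_0=G(\cdot,x_0)-g_0$.

\medskip\noindent\textbf{Step 1.} \emph{Approximation at every scale.}
For $r_0$ small and $A,p_0$ large, let $r_k=\tau^kr_0$, $\omega_k=\omega(r_k)$, and
\[
a_0=1+A\omega_0,\qquad a_{k+1}=\tfrac12a_k+A\omega_{k+1},\qquad p_{k+1}=(1+C_1a_k)p_k,\qquad \vep_k=a_kp_k.
\]
We claim that there are piecewise linear $\ell_k$ with $G_0(\nt\ell_k)=0$, $1+\Lip\ell_k\leq p_k$, and
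\begin{equation}\label{eq:ind}
u\leq\ell_k+\vep_kr_k,\qquad v\geq\ell_k-\vep_kr_k\qquad\text{in }B_{r_k}.
\end{equation}
Once $r_0$ and $A$ are fixed, this holds for $k=0$ with any $\ell_0$ such that $G_0(\nt\ell_0)=0$, if $p_0$ is large.

Assume the claim for some $k$. By~\eqref{eq:flat} and~\eqref{eq:kappa}, the functions $(u-\ell_k)(r_k\,\cdot)/(\vep_kr_k)$ and $(v-\ell_k)(r_k\,\cdot)/(\vep_kr_k)$ are a $\delta_k$-subsolution and a $\delta_k$-supersolution of the model
\[
F_k^\pm(M)=\frac{r_k}{\vep_k}F_0^\pm\Big(\frac{\vep_k}{r_k}M\Big),\qquad G_k(\xi)=\frac1{\vep_k}G_0(\nt\ell_k+\vep_k\xi),
\]
where
\[
\delta_k=\sigma_0(r_k)+C\omega_k(1+p_k/\vep_k)\leq\sigma_0(r_0)+C\omega(r_0)+C/A.
\]
Here $C$ does not depend on $r_0,A,p_0$. We choose $r_0$ and $A$ so that $\delta_k\leq\delta$. Let $\ell$ be given by Lemma~\ref{lem:improve} and set $\ell_{k+1}=\ell_k+\vep_k\ell$. Since $\vep_{k+1}\geq \vep_k/2$, the claim holds for $k+1$.

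\medskip\noindent\textbf{Step 2.} \emph{We have $\liminf_k\vep_k=0$.}
The sequence $a_k$ is bounded, and $\sum_{i\leq k}a_i\leq2+2A\sum_{i\leq k}\omega_i$. Hence $p_k\leq C\exp(C\sum_{i\leq k}\omega_i)$. Given a small $r$, choose $k$ with $r_k\leq r<r_{k-1}$ and let $m=\lceil\log_2(1/\omega(r))\rceil$. Then
\[
a_{k+m}\leq C2^{-m}+2A\omega(r)\leq C\omega(r),\qquad\sum_{i\leq k+m}\omega_i\leq C+C\int_r^1\frac{\omega(s)}s\,ds+(m+1)\omega(r).
\]
The last term is bounded. Therefore $\vep_{k+m}\leq C\omega(r)\exp(C\int_r^1\omega(s)\,ds/s)$, and~\eqref{eq:star} applies.

\medskip\noindent\textbf{Step 3.} \emph{Conclusion.}
Let $U_k=(u-\ell_k)(r_k\,\cdot)/r_k$. By~\eqref{eq:ind}, $U_k\leq \vep_k$ in $B_1$, while $U_k(0)=0$. Since $\omega_kp_k\leq \vep_k$, the function $U_k$ satisfies~\eqref{eq:bulk} with a weight of integral at most $C\vep_k$, and
\[
\tcal^+(\nt U_k)+C\vep_k(1+|\nt U_k|)\geq g_1-g_0\qquad\text{on }T_1.
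\]
Apply Proposition~\ref{prop:closed} with $\ell=0$, along a subsequence with $\vep_k\to0$. We obtain $0\geq g_1-g_0$, a contradiction.
\end{proof}

\begin{thm}[Comparison principle]\label{thm:comp}
If $u$ is a subsolution and $v$ a supersolution of~\eqref{eq:main}, then $u-v\in\Sub(0)$ in $\Omega$. If in addition they are semicontinuous on $\overline\Omega$ and $u\leq v$ on $\partial\Omega$, then $u\leq v$ in $\Omega$.
\end{thm}

\begin{proof}
Suppose that $\varphi$ touches $u-v$ from above at a point of $\Omega^\pm$ where $\mcal^+(D^2\varphi)<0$. We may assume that the contact is strict. In a small ball, $v+\varphi-c$ is a supersolution, and for small $c>0$ it lies above $u$ on the boundary but not at the center. This contradicts (H3).

Suppose next that $u-v$ violates the inequality $\tcal^+_\nu\geq0$ at a point of $\Gamma\cap\Omega$. Take $Q$ and $\varphi$ from Corollary~\ref{cor:strict}, with $\mathcal G=\tcal^+_\nu$ and $C_0=0$. Then $\tcal_\nu^+(\nt\varphi)\leq-3\eta$ on $\overline Q\cap\Gamma$ for some $\eta>0$. The function $u-v-\varphi$ attains its maximum $m$ at an interior point $x_1$ of $Q$. By the previous paragraph, $x_1\in\Gamma$. The function $\tilde v=v+\varphi+m$ is a supersolution of the bulk equations, touches $u$ from above at $x_1$, and satisfies $G(\nt\tilde v,x)\leq g-3\eta$. This contradicts Proposition~\ref{prop:contact} with $g_1=g(x_1)-\eta$ and $g_0=g(x_1)-2\eta$.

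For the last statement, extend $\max\{u-v,0\}$ by zero and apply Proposition~\ref{prop:max}.
\end{proof}

This proves the uniqueness part of Theorem~\ref{thm:wp}.

\section{Existence of viscosity solutions via Perron's method}\label{sec:perron}

Extend $\phi$ to a bounded continuous function on $\R^n$, and let $C_0$ be larger than the suprema of $|F^\pm(0,\cdot)-f^\pm|$ and $|G(0,\cdot)-g|$. Let $\ccal(\phi)$ be the set of u.s.c.\ functions $w$ on $\R^n$ such that $w\leq\phi$ outside $\overline\Omega$, and such that the inequalities defining $\Sub(C_0)$ hold at every point of $\{w>\phi\}$. The following lemma replaces the construction of boundary barriers.

\begin{lem}\label{lem:bdy}
The functions in $\ccal(\phi)$ have a common upper bound, and they satisfy $w\leq\phi$ on $\partial\Omega$. The set $\ccal(\phi)$ is closed under upper half-relaxed limits.
\end{lem}

\begin{proof}
Suppose that $w_j\in\ccal(\phi)$ and $m_j=\sup w_j\to\infty$. The functions $\max\{w_j-\sup\phi,0\}/m_j$ belong to $\Sub(C_0/m_j)$ in $\R^n$. Their upper half-relaxed limit belongs to $\Sub(0)$, vanishes outside $\overline\Omega$, and has maximum $1$. This contradicts Proposition~\ref{prop:max}. The closedness follows from Remark~\ref{rem:closed}.

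Suppose now that $w(x_0)>a>\phi(x_0)$ for some $x_0\in\partial\Omega$. Then $W=\max\{w,a\}$ belongs to $\Sub(C_0)$ near $x_0$, and $W=a$ outside $\overline\Omega$ there. If $x_0\in\Gamma$, Lemma~\ref{lem:measure} shows that $W(\Phi(r\,\cdot))\to w(x_0)$ in measure in $B_1^+$ as $r\downarrow0$. If $x_0\notin\Gamma$, the weak Harnack inequality shows that $W(x_0+r\,\cdot)\to w(x_0)$ in measure in $B_{1/2}$. Both conclusions contradict (H4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
It remains to prove existence. Let $M$ be larger than $\sup|\phi|$ and than the upper bound for $\ccal(-\phi)$. Let $\ucal$ be the set of u.s.c.\ functions $w\geq-M$ on $\R^n$ that satisfy $w\leq\phi$ outside $\Omega$ and are subsolutions of~\eqref{eq:main} at the points of $\Omega\cap\{w>-M\}$. Then $\ucal\subset\ccal(\phi)$, and $\ucal$ contains the function equal to $-M$ in $\Omega$ and to $\phi$ elsewhere. Set $u=\sup_{w\in\ucal}w$.

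For each $x_0$ there are $w_j\in\ucal$ such that $\ups w_j\leq u^\star$, with equality at $x_0$. Remark~\ref{rem:closed} and Lemma~\ref{lem:bdy} therefore give $u^\star\in\ucal$. Thus $u=u^\star$.

We claim that $u_\star$ is a supersolution in $\Omega$ and that $-u_\star\in\ccal(-\phi)$. If not, either $u_\star$ fails the supersolution test at some $x_0\in\Omega$, or $-u_\star$ fails the test for $\Sub(C_0)$ at some $x_0\in\partial\Omega$ with $u_\star(x_0)<\phi(x_0)$. In both cases there are a small neighborhood $Q$ of $x_0$ and an admissible $\varphi$, which is a classical subsolution of~\eqref{eq:main} in $Q\cap\Omega$, with
\[
\varphi(x_0)=u_\star(x_0),\qquad\varphi<u_\star\ \text{ on }\partial Q,\qquad\varphi<\phi\ \text{ on }\overline Q\setminus\Omega.
\]
For $x_0\in\Gamma$ this is Corollary~\ref{cor:strict} applied to $-u_\star$. For $x_0\notin\Gamma$ it suffices to make the contact strict. If $c>0$ is small, replacing $u$ by $\max\{u,\varphi+c\}$ in $Q$ gives an element of $\ucal$ that exceeds $u$ somewhere near $x_0$. This contradiction proves the claim.

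By Lemma~\ref{lem:bdy}, $u_\star\geq\phi$ on $\partial\Omega$ and $u_\star>-M$. In particular, $u$ is a subsolution in all of $\Omega$. Theorem~\ref{thm:comp} yields $u\leq u_\star$, so $u$ is a continuous solution with the required boundary values.
\end{proof}

\begin{prop}\label{prop:largest}
Keep the hypotheses of Theorem~\ref{thm:wp}, but allow an arbitrary modulus $\omega_G$ in {\rm(H1)}. Then~\eqref{eq:main} has a solution $u\in C(\overline\Omega)$ with $u=\phi$ on $\partial\Omega$ that lies above every subsolution which is u.s.c.\ on $\overline\Omega$ and at most $\phi$ on $\partial\Omega$.
\end{prop}

\begin{proof}
Take a finite smooth partition of unity $\{\zeta_i\}$ on $\Gamma\cap\overline\Omega$, subordinate to balls $B_{1/j}(x_i)$ centered in that set, and let
\[
G_j(\xi,x)=\sum_i\zeta_i(x)G(\xi,x_i)+L\omega_G(1/j)(1+|\xi|).
\]
Then $G_j\geq G$ and $G_j\to G$ locally uniformly. For large $j$, these operators satisfy~\eqref{eq:ell} with constants $\lambda/2,2\Lambda,\mu+1$, which we use from now on. They are Lipschitz in $x$, so they satisfy (H1) for the modulus $\omega$, with a constant depending on $j$. Let $u_j$ be the corresponding solutions, extended by $\phi$. By Theorem~\ref{thm:comp}, they lie above every subsolution as in the statement.

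We have $\pm u_j\in\ccal(\pm\phi)$ for large $j$. By Lemma~\ref{lem:bdy}, and by Lemma~\ref{lem:order} with $v_j=u_j$, the upper and lower half-relaxed limits of a subsequence coincide on $\overline\Omega$. This subsequence converges uniformly, and its limit is a solution by Proposition~\ref{prop:closed}.
\end{proof}

\section{Failure of uniqueness}\label{sec:sharp}

We now prove Theorem~\ref{thm:sharp}. Until the last subsection we work in the half-plane $\{z=(x,y)\in\R^2:y>0\}$. For a function $w$ that is differentiable at $(x,0)$, put
\[
S[w](x)=(w_x-w_y)(x,0),\qquad P[w](x)=-(w_x+w_y)(x,0).
\]

The plan is as follows. We build a solution $u$ by adding waves of frequency $N^k$ to its trace, and we let $b$ be the coefficient for which $u$ satisfies the oblique condition $S-bP=0$. A second series of much smaller waves produces a perturbation of $u$ which is largest at the boundary. At stage $k$, the perturbed function violates the subsolution condition by at most some amount $D_k$. We arrange that $D_k$ is negligible compared with the gradient of $u$ at that stage. In the limit, the violation survives only where no test function can touch.

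In this section, $C$ and the constants in $O(\cdot)$ are absolute. We fix a small absolute constant $\vep>0$, and then a large real number $N$ with
\begin{equation}\label{eq:N}
\vep\log N\in\tfrac\pi2+2\pi\mathbb Z.
\end{equation}
Constants that may also depend on $\vep$, $N$, and $\omega$ are written $C_\omega$.

\subsection{The bulk operator}
For $t>0$ let
\[
J(t)=\vep t\big(2+\sin(\vep\log t)\big),\qquad H(t)=tJ'(t),
\]
with $H(0)=0$, and define
\begin{equation}\label{eq:F}
F(M)=\Tr M-H(|Me_1|).
\end{equation}
Since $|H'|\leq4\vep$, this operator satisfies~\eqref{eq:ell} with $\lambda=1/2$ and $\Lambda=2$, in any dimension. The rescaled operator $\varkappa^{-1}F(\varkappa\,\cdot)$ has the same form, with $J$ replaced by
\[
J_\vartheta(t)=\vep t\big(2+\sin(\vartheta+\vep\log t)\big),\qquad\vartheta=\vep\log\varkappa.
\]
We call it $F_\vartheta$. For $t>0$ and $\beta\in\R$, the bounded function
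\begin{equation}\label{eq:cell}
\chi_t(x,y)=te^{-y}\cos(x+\beta)-\int_0^yJ_\vartheta(te^{-s})\,ds
\end{equation}
solves $F_\vartheta(D^2\chi_t)=0$. Indeed, $|D^2\chi_t\,e_1|=te^{-y}$ and $\Delta\chi_t=te^{-y}J'_\vartheta(te^{-y})$.

In the plane, solutions of $F_\vartheta=0$ satisfy interior $C^{2,\alpha}$ estimates~\cite{N}. The difference $w$ of two solutions is in the \emph{Pucci class}, meaning that $\mcal^-(D^2w)\leq0\leq\mcal^+(D^2w)$. There is an absolute $\gamma\in(0,1/2)$ such that functions in this class, continuous up to $\{y=0\}$, have the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item If $w$ is bounded and $|w(x,0)|\leq(1+|x|)^\gamma$, then $|w(z)|\leq C(1+|z|)^\gamma$.
\item If $|w|\leq1$ in $B_1^+$ and $\|w(\cdot,0)\|_{C^2(-1,1)}\leq1$, then $w$ is differentiable at $0$, $|\nabla w(0)|\leq C$, and $|w(z)-w(0)-\nabla w(0)\cdot z|\leq C|z|^{1+\gamma}$ in $B_1^+$.
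\item If $w(\cdot,0)=0$ and $|w(z)|\leq C(1+|z|)^\gamma$, then $w=0$.
\end{enumerate}
For (P1), compare with Miller's barrier~\cite{M}. In polar coordinates $(r,\alpha)$ centered at $(0,-1)$, the function $r^\gamma(2-e^{A(\alpha-\pi)})$ is a strict supersolution of $\mcal^+$ for $0\leq\alpha\leq\pi$, if $A$ is large and then $\gamma$ is small. Property (P2) is Krylov's boundary estimate in the pointwise form of~\cite{LiZ}. Rescaling (P2) to large half-balls gives (P3).

The same barrier gives the maximum principle for bounded functions. Hence each bounded continuous $\phi$ on $\R$ has a unique bounded extension $\ecal\phi$ solving $F=0$, and $\|\ecal\phi-\ecal\psi\|_{L^\infty}\leq\|\phi-\psi\|_{L^\infty}$.

\subsection{The effect of one wave}
Let $[\,\cdot\,]$ be the $C^\gamma(\R)$ seminorm. A finite or infinite sequence $a_0,a_1,\dots$ of positive functions on $\R$ is \emph{tame} if $a_0$ is constant and
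\[
\tfrac1{24}\leq a_{k+1}/a_k\leq24,\qquad[\log a_k]\leq N^{(k-1/2)\gamma}.
\]
We assume $N^\gamma\geq24^2$. Then
\begin{equation}\label{eq:growth}
a_k(x')\leq Ca_k(x)(1+N^k|x-x'|)^\gamma\qquad\text{for }x,x'\in\R.
\end{equation}
To see this, let $m\geq0$ be the least integer with $|x-x'|\leq N^{m-k}$. Comparing $a_k$ with $a_{\max\{k-m,0\}}$ at both points gives $a_k(x')\leq e\,24^{2m}a_k(x)$.

Let $\varrho_k=N^k\varrho(N^k\cdot)$, with $\varrho$ a fixed mollifier supported in $(-1,1)$, and define the wave
\[
W_k(a,\tilde a)=N^{-k}\big((a*\varrho_k)\cos(N^kx)+(\tilde a*\varrho_k)\sin(N^kx)\big).
\]

\begin{lem}\label{lem:waves}
Let $(a_k)$ be tame. For each $k$, let $w_k$ be a bounded function in the Pucci class whose trace is a wave $W_k$ with both amplitudes at most $3a_k$ in absolute value. Then $w_k$ is differentiable at each point $\bar x=(x,0)$, and
\begin{equation}\label{eq:grad}
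|\nabla w_k(\cdot,0)|\leq Ca_k,\qquad[\nabla w_k(\cdot,0)/a_k]\leq CN^{k\gamma}.
\end{equation}
Let $\ell_k$ be the tangent affine function of $w_k$ at $\bar x$. For $R\geq1$ and $|z-\bar x|\leq RN^{-k}$,
\begin{equation}\label{eq:others}
|w_k(z)|\leq CR^\gamma N^{-k}a_k(x),\qquad\sum_{i<k}|w_i-\ell_i|(z)+\sum_{i>k}|w_i(z)|\leq CR^2N^{-\gamma}N^{-k}a_k(x).
\end{equation}
\end{lem}

\begin{proof}
Apply (P1) and (P2) to $N^kw_k(\bar x+N^{-k}\,\cdot)/a_k(x)$, using~\eqref{eq:growth}. This gives the first bound in~\eqref{eq:grad} and, for all $z$,
\begin{equation}\label{eq:exp}
|w_k(z)|\leq Ca_k(x)N^{-k}(1+N^k|z-\bar x|)^\gamma,\qquad|w_k-\ell_k|(z)\leq Ca_k(x)N^{k\gamma}|z-\bar x|^{1+\gamma}.
\end{equation}
For $|z-\bar x|\geq N^{-k}$, the second inequality follows from the first. Comparing the expansions at two boundary points at distance at most $N^{-k}$ gives the second bound in~\eqref{eq:grad}; at larger distances it follows from the first. Summing~\eqref{eq:exp} with $a_i\leq24^{|i-k|}a_k$ gives~\eqref{eq:others}.
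\end{proof}

Given a tame sequence $(t_k)$, set
\begin{equation}\label{eq:uk}
u_k=-\frac{x+y}2+\ecal\Big(\sum_{i<k}W_i(t_i,0)\Big),
\end{equation}
and define the following functions of $x$:
\begin{align*}
j_k&=\vep\big(2+\sin(\vep\log(N^kt_k))\big),&\iota_k&=\vep^2\cos(\vep\log(N^kt_k)),\\
X_k&=\cos(N^kx)-\sin(N^kx)+j_k+\iota_k,&\tilde X_k&=\cos(N^kx)+\sin(N^kx).
\end{align*}

\begin{lem}\label{lem:step}
The following holds if $N$ is large, depending only on $\vep$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $t_0,\dots,t_k$ is tame, then
\[
S[u_{k+1}-u_k]=t_k\big(X_k-\iota_k+O(\vep^4)\big),\qquad P[u_{k+1}-u_k]=t_k\big(\tilde X_k+j_k+O(\vep^4)\big).
\]
\item Let $(t_k)$ and $(d_k)$ be infinite tame sequences with $d_k\leq t_k/N$. Let $|c_k|,|\tilde c_k|\leq3$ and $[c_k],[\tilde c_k]\leq N^{(k-1/2)\gamma}$. Then the functions
\[
v_k=-\frac{x+y}2+\ecal\Big(\sum_{i\geq0}W_i(t_i,0)+\sum_{i<k}W_i(c_id_i,\tilde c_id_i)\Big)
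\]
satisfy $S[v_{k+1}-v_k]=d_k\big(c_kX_k+\tilde c_k\tilde X_k+O(\vep^4)\big)$ and $|P[v_{k+1}-v_k]|\leq Cd_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Lemma~\ref{lem:waves} applies to the increments of $u_k$ and of $v_k$, and gives the last bound. We show that the three error terms tend to zero along any sequence of data, indices $k$, and points $x$ with $N\to\infty$. Passing to a subsequence, we may assume that $N^kx\to\beta$ and $\vep\log(N^kt_k(x))\to\vartheta$ modulo $2\pi$. For $a>0$, write $w^{(a)}=N^kw(\bar x+N^{-k}\,\cdot)/a$, and put $t=t_k(x)$. If $w$ solves $F=0$, then $w^{(t)}$ solves a rescaled equation, and these equations converge to $F_\vartheta=0$.

(i) By tameness, the traces of $(u_{k+1}-u_k)^{(t)}$ converge locally uniformly to $\cos(\cdot+\beta)$. By~\eqref{eq:others} and the equicontinuity of the Pucci class up to the boundary~\cite[Section~4.3]{CC}, a subsequence of these functions converges locally uniformly to some $\chi$ with $|\chi|\leq C(1+|z|)^\gamma$. Again by~\eqref{eq:others}, $u_k^{(t)}$ tends to zero after subtracting affine functions. Hence $F_\vartheta(D^2\chi)=0$, and (P3) shows that $\chi$ is the function $\chi_1$ in~\eqref{eq:cell}. The gradients at the origin converge, by the uniform expansion~\eqref{eq:exp}. Since
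\[
S[\chi_1](0)=\cos\beta-\sin\beta+J_\vartheta(1),\qquad P[\chi_1](0)=\cos\beta+\sin\beta+J_\vartheta(1),
\]
part (i) follows.

(ii) We may assume $c_k(x)\to c$ and $\tilde c_k(x)\to\tilde c$. Write $v_k$ as the sum of $u_0$, all the increments $u_{i+1}-u_i$, and the increments $v_{i+1}-v_i$ with $i<k$. By~\eqref{eq:others}, the proof of (i), and $d_k\leq t_k/N$, both $v_k^{(t)}$ and $v_{k+1}^{(t)}$ converge to $\chi_1$ after subtracting affine functions. By the interior estimates, the convergence holds in $C^2_{\rm loc}(\{y>0\})$. Note that $F_\vartheta$ is smooth near $D^2\chi_1$, because $D^2\chi_1\,e_1\neq0$.

It follows that $(v_{k+1}-v_k)^{(d_k(x))}$ solves a linear equation whose coefficients converge locally uniformly to $DF_\vartheta(D^2\chi_1)$. As in (i), a subsequence converges, together with the gradients at the origin. The limit solves the linearized equation, grows at most like $|z|^\gamma$, and has trace $c\cos(\cdot+\beta)+\tilde c\sin(\cdot+\beta)$. By (P3), it equals the bounded solution
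\[
c\,\partial_s\chi_s|_{s=1}-\tilde c\,\partial_x\chi_1.
\]
At the origin, the value of $S$ on this function is $c(\cos\beta-\sin\beta+J'_\vartheta(1))+\tilde c(\cos\beta+\sin\beta)$. Since $J'_\vartheta(1)=J_\vartheta(1)+\vep^2\cos\vartheta$, part (ii) follows.
\end{proof}

\subsection{Choice of the amplitudes}
From now on, $\omega$ is a modulus for which~\eqref{eq:star} fails. This assumption is used only through the next lemma.

\begin{lem}\label{lem:h}
There are numbers $0<h_k\leq\vep^4$ with $h_k/2\leq h_{k+1}\leq h_k$ such that, with $\Sigma_k=\sum_{i<k}h_i$,
\[
h_k+\exp(-\vep^6\Sigma_k)\leq C_\omega\,\omega(N^{-k}).
\]
In particular, $\Sigma_k\to\infty$.
\end{lem}

\begin{proof}
The failure of~\eqref{eq:star} gives $\log(1/\omega(N^{-k}))\leq C_\omega\sum_{i<k}\omega(N^{-i})+C_\omega$. For a large constant $A$, the numbers $q_k=\min\{\vep^4,A\omega(N^{-k})\}$ therefore satisfy
\begin{equation}\label{eq:q}
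\log(1/q_k)\leq\tfrac12\vep^6\sum_{i<k}q_i+C_\omega.
\end{equation}
In particular $q_k=e^{-o(k)}$, so the minimum $h_k=\min_{i\geq k}2^{i-k}q_i$ exists. We have $h_k=\min\{q_k,2h_{k+1}\}$, and thus $h_k/2\leq h_{k+1}\leq h_k\leq q_k$.

Given $k$, let $l\geq k$ be the first index with $h_l=q_l$. Whenever $h_i<q_i$ we have $h_{i+1}=h_i/2$. Hence there are at most $\log_2(1/h_l)$ such indices below $l$, and $\Sigma_l\leq\Sigma_k+1$. It follows that $\sum_{i<l}q_i\leq\Sigma_k+1+\vep^4\log_2(1/h_l)$. Inserting this in~\eqref{eq:q} and absorbing the last term, we get $\log(1/h_k)\leq\log(1/h_l)\leq\vep^6\Sigma_k+C_\omega$.
\end{proof}

Let $\rho_k=\vep^{10}\exp(-\vep^6\Sigma_k)$. We define $t_k$ recursively, together with auxiliary functions $s_k\colon\R\to(-1,1)$, starting from $s_0=0$. Given $t_0,\dots,t_{k-1}$, the function $u_k$ is defined by~\eqref{eq:uk}, and we put
\[
P_k=P[u_k],\qquad b_k=S[u_k]/P_k.
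\]
Thus $P_0=1$ and $b_0=0$. Given also $s_k$, let
\begin{equation}\label{eq:rec}
\begin{gathered}
t_k^0=\vep^3h_kP_k(1-s_k^2),\qquad\vartheta_k=\vep\log(N^kt_k^0),\qquad m_k=2+s_k\cos\vartheta_k,\qquad t_k=m_kt_k^0,\\
\hat s_k=s_k+\frac{b_{k+1}-b_k}{h_k},\qquad s_{k+1}=(1-\rho_k)\hat s_k.
\end{gathered}
\end{equation}
The factor $1-s_k^2$ will confine $b_k$. The factor $m_k$ correlates the amplitude with the term $\iota_k$, by which parts (i) and (ii) of Lemma~\ref{lem:step} differ.

\begin{lem}\label{lem:b}
The recursion is well defined, $(t_k)$ is tame, $1-|s_k|\geq\rho_k$, and $[s_k]+[m_k]\leq CN^{(k-1)\gamma}$. The functions $b_k$ converge uniformly to a function $b$ with
\[
|b_k|,|b|\leq4\vep^4,\qquad|b(x)-b(x')|\leq C_\omega\,\omega(|x-x'|).
\]
\end{lem}

\begin{proof}
Let $\mathcal K_k=[\log P_k]+[b_k]+[\artanh s_k]$. Assume that, up to the index $k$, the sequence $t_i$ is tame, $P_i>0$, $|b_i|\leq4\vep^4$, and $1-|s_i|\geq\rho_i$. Put $Y_k=S[u_{k+1}-u_k]/t_k$ and $Z_k=P[u_{k+1}-u_k]/t_k$. By Lemma~\ref{lem:step}(i) and~\eqref{eq:grad}, these functions are bounded by $2$ and have seminorms at most $CN^{k\gamma}$. From the definitions,
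\begin{equation}\label{eq:dyn}
\frac{P_{k+1}}{P_k}=1+\vep^3h_km_k(1-s_k^2)Z_k,\qquad\hat s_k=s_k+\vep^3m_k(1-s_k^2)\hat Y_k,
\end{equation}
where
\begin{equation}\label{eq:Yhat}
\hat Y_k=(Y_k-b_kZ_k)\frac{P_k}{P_{k+1}}=X_k-\iota_k+O(\vep^4).
\end{equation}
Hence $P_{k+1}>0$ and $1-\hat s_k^2=(1-s_k^2)(1+O(\vep^3))$. It follows that $1-|s_{k+1}|\geq\rho_k\geq\rho_{k+1}$. Since $\rho_k\leq1-s_k^2$, the ratio $(1-s_{k+1}^2)/(1-s_k^2)$ lies in $[1/2,4]$. So both $t^0_{k+1}/t^0_k$ and $t_{k+1}/t_k$ lie in $[1/24,24]$.

Next, $b_{i+1}-b_i=h_i(s_{i+1}-s_i)+h_i\rho_i\hat s_i$ and $h_i\rho_i\leq2\vep^{-6}(\rho_i-\rho_{i+1})$. Summation by parts gives
\begin{equation}\label{eq:tail}
|b_{k+1}-b_l|\leq2h_l+2\vep^{-6}\rho_l\qquad\text{for }l\leq k.
\end{equation}
For $l=0$, this gives $|b_{k+1}|\leq4\vep^4$.

We turn to the seminorms. The quantities $s_k$, $\vartheta_k$, $m_k$, and $\log t_k$ are Lipschitz functions of $(\log P_k,\artanh s_k)$, with absolute constants. Moreover,
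\[
\artanh\big(s+a(1-s^2)\big)=\artanh s+\frac12\log\frac{1+a(1-s)}{1-a(1+s)}\qquad\text{for }|a|\leq\tfrac14,
\]
and $s\mapsto(1-\rho_k)s$ is $1$-Lipschitz in the variable $\artanh s$. Therefore~\eqref{eq:dyn} gives $\mathcal K_{k+1}\leq C\mathcal K_k+CN^{k\gamma}$. As $\mathcal K_0=0$ and $N$ is large, we obtain $\mathcal K_{k+1}\leq2CN^{k\gamma}$. This bounds $[s_{k+1}]+[m_{k+1}]$ and gives $[\log t_{k+1}]\leq N^{(k+1/2)\gamma}$, which completes the induction.

By~\eqref{eq:tail} and Lemma~\ref{lem:h}, the $b_k$ converge to some $b$, and $|b-b_k|\leq C_\omega\omega(N^{-k})$. Also, $[b_{i+1}-b_i]=h_i[\hat s_i-s_i]\leq Ch_iN^{i\gamma}$. If $k\geq1$ and $N^{-k}\leq|x-x'|<N^{1-k}$, then
\[
|b_k(x)-b_k(x')|\leq C\sum_{i<k}2^{k-i}h_kN^{(i+1-k)\gamma}\leq Ch_k\leq C_\omega\omega(N^{-k}).
\]
This proves the modulus of continuity of $b$.
\end{proof}

We now choose the second series of waves. Let $c_k=-s_km_k$ and $\tilde c_k=(1-s_k^2)m_k$. Starting from $E_0=\vep^{10}/(eN)$, define
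\[
E_{k+1}=E_k\exp\big(\vep^3h_k(c_kX_k+\tilde c_k\tilde X_k+2\vep^3)\big),\qquad D_k=\frac{E_k}{1+E_k},\qquad d_k=\frac{\vep^3h_kE_k}{(1+E_k)^2}.
\]
As a function of $\log E$, the quantity $E/(1+E)$ has derivative $E/(1+E)^2$, which also bounds the absolute value of its second derivative. So Taylor's formula gives
\begin{equation}\label{eq:D}
D_{k+1}-D_k\geq d_k(c_kX_k+\tilde c_k\tilde X_k+\vep^3).
\end{equation}
The following estimate is the main point of the construction.

\begin{lem}\label{lem:key}
We have $E_k\leq eE_0\exp(-\vep^6\Sigma_k)P_k$ on $\R$. Moreover, the hypotheses of Lemma~\ref{lem:step}{\rm(ii)} hold.
\end{lem}

\begin{proof}
By~\eqref{eq:dyn}, Lemma~\ref{lem:step}(i), and $j_k\geq\vep$,
\[
\log(P_{k+1}/P_k)\geq\vep^3h_k\big(\tilde c_k\tilde X_k+\tfrac\vep2(1-s_k^2)\big).
\]
Therefore
\begin{equation}\label{eq:ratio}
\log\frac{E_k}{E_0P_k}\leq\vep^3\sum_{i<k}h_i\big(c_iX_i-\tfrac\vep2(1-s_i^2)+2\vep^3\big).
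\end{equation}
Let $V(s)=-\frac12\log(1-s^2)$, so that $V'=s/(1-s^2)$ and $|V''|\leq2/(1-s^2)^2$. Note that $\iota_i=\vep^2\cos\vartheta_i+O(\vep^3)$, because $1\leq m_i\leq3$. By~\eqref{eq:dyn} and~\eqref{eq:Yhat},
\[
V(s_{i+1})-V(s_i)\leq V(\hat s_i)-V(s_i)=\vep^3s_im_i(X_i-\vep^2\cos\vartheta_i)+O(\vep^6).
\]
We have $s_im_i\cos\vartheta_i=\frac12s_i^2+R_i$, where $R_i=2s_i\cos\vartheta_i+\frac12s_i^2\cos2\vartheta_i$. Thus
\begin{equation}\label{eq:cX}
c_iX_i\leq-\vep^{-3}\big(V(s_{i+1})-V(s_i)\big)-\tfrac12\vep^2s_i^2-\vep^2R_i+C\vep^3.
\end{equation}

We sum with the nonincreasing weights $h_i$. Since $V\geq0$ and $V(s_0)=0$, summation by parts gives $\sum_{i<k}h_i(V(s_{i+1})-V(s_i))\geq0$. By~\eqref{eq:N}, we have $\vartheta_{i+1}-\vartheta_i=\pi/2+O(\vep)$ modulo $2\pi$, while $s_{i+1}-s_i=O(\vep^3)$. Hence the sum of any four consecutive $R_i$ is $O(\vep)$. Another summation by parts gives $|\sum_{i<k}h_iR_i|\leq C\vep\Sigma_k+Ch_0$. Inserting~\eqref{eq:cX} in~\eqref{eq:ratio}, we conclude that
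\[
\log\frac{E_k}{E_0P_k}\leq1+\vep^3\sum_{i<k}h_i\big(-\tfrac12\vep^2s_i^2-\tfrac\vep2(1-s_i^2)+C\vep^3\big)\leq1-\vep^6\Sigma_k.
\]

This bound and $1-s_k^2\geq\rho_k$ give $d_k/t_k\leq E_k/(\rho_kP_k)\leq1/N$. By Lemma~\ref{lem:b}, we have $[c_k]+[\tilde c_k]\leq CN^{(k-1)\gamma}$ and $[X_k]+[\tilde X_k]\leq CN^{k\gamma}$. Hence $[\log d_k]\leq[\log E_k]\leq CN^{(k-1)\gamma}$. Finally $1/4\leq d_{k+1}/d_k\leq2$, so $(d_k)$ is tame.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
Since $t_k\leq24^kt_0$, the series of waves converge uniformly. Let
\[
u=\lim u_k=v_0,\qquad w_k=v_k-u-\tfrac12D_0y,\qquad v=u+\lim w_k.
\]
The functions $u$, $u+w_k$, and $v$ solve $F=0$ for $y>0$. We extend all functions evenly in $y$, which preserves this equation. Define
\[
G(\xi,x)=(1-b(x_1))(\xi_n^+-\xi_n^-)-(1+\theta)(1+b(x_1))\xi_1^+,
\]
at first for $n=2$. This operator is linear and uniformly elliptic, and it satisfies (H1) by Lemma~\ref{lem:b}. For an even function $w$ that is differentiable from each side at a point of $T$,
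\begin{equation}\label{eq:even}
G(\nt w,\cdot)=-(1+\theta)(S[w]-bP[w]).
\end{equation}

\medskip\noindent\textbf{Step 1.} \emph{The function $u$ is a solution.}
By the definition of $b_k$, the function $u_k$ satisfies the transmission condition with $b_k$ in place of $b$. It does so pointwise, and hence in the viscosity sense. Proposition~\ref{prop:closed}, applied to $\pm u_k$, gives the claim.

\medskip\noindent\textbf{Step 2.} \emph{The function $v$ is a subsolution.}
We have $S[w_0]-bP[w_0]=\frac12(1-b)D_0\leq D_0$. By Lemma~\ref{lem:step}(ii), the bound $|b|\leq4\vep^4$, and~\eqref{eq:D}, induction gives
\begin{equation}\label{eq:defect}
S[w_k]-bP[w_k]\leq D_k\qquad\text{on }\R.
\end{equation}
Suppose that $v$ fails the subsolution test at a point of $T$. Take $Q$ and $\varphi$ from Corollary~\ref{cor:strict}, so that $G(\nt\varphi,\cdot)\leq-\eta<0$ on $\overline Q\cap T$. For large $k$, the function $u+w_k-\varphi$ attains its maximum over $\overline Q$ in a fixed compact subset of $Q$. Since $\mcal^+(D^2\varphi)<0$ off $T$, it does so at a point $(x_k,0)$. Up to a constant, $\varphi-w_k$ touches $u$ from above there, and it is differentiable from each side at that point. Proposition~\ref{prop:closed} for the constant sequence $u$, together with~\eqref{eq:even} and~\eqref{eq:defect}, yields
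\begin{equation}\label{eq:eta}
\eta\leq2D_k(x_k).
\end{equation}

On the other hand, contact bounds $P_k(x_k)$. The trace of $w_k$ has Lipschitz constant at most $C\sum_{i<k}\sup d_i\leq\Sigma_k$. Therefore
\[
N^k\big(u(x_k-N^{-k},0)-u(x_k,0)\big)\leq\Lip\varphi+\Sigma_k.
\]
By~\eqref{eq:others}, the left-hand side is the value at $x_k$ of
\[
-\partial_xu_k(\cdot,0)+O(t_k)=\tfrac12(1-b_k)P_k+O(\vep^7P_k)\geq\tfrac14P_k.
\]
Lemma~\ref{lem:key} now gives
\[
D_k(x_k)\leq E_k(x_k)\leq4eE_0\exp(-\vep^6\Sigma_k)(\Lip\varphi+\Sigma_k)\longrightarrow0,
\]
which contradicts~\eqref{eq:eta}.

\medskip\noindent\textbf{Step 3.} \emph{Two solutions in a ball.}
Regard $u$ and $v$ as functions of $(x_1,x_n)$ on $\R^n$, with $F$ given by~\eqref{eq:F}. They remain a solution and a subsolution: they are classical solutions off $T$, and $G$ involves only these two directions. The function $v-u+\frac12D_0|x_n|$ is bounded. So there is $R\geq1$ such that $v-u\leq(v-u)(0)-1$ on $\{|x_n|=R\}$.

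For large $A$, the function $\psi=(1+|x'|^2)^{1/2}-A(|x_n|+x_n^2)$ satisfies $\mcal^+(D^2\psi)\leq-1$ off $T$ and $G(\nt\psi,\cdot)\leq-1$ on $T$. For small $a>0$, the maximum of $v-u-a\psi$ over $\{|x_n|\leq R\}$ is attained at an interior point $x^*$. Since $v-u$ is in the Pucci class off $T$, we have $x^*\in T$. For $0<a'\ll a$ and a suitable constant $c$, the function
\[
\tilde v=v-a\psi-a'|x-x^*|^2-c
\]
is a subsolution in $B_1(x^*)$, with $\tilde v\leq u$ on $\partial B_1(x^*)$ and $\tilde v(x^*)>u(x^*)$.

Proposition~\ref{prop:largest} applies in this ball, since the interface is flat and $F$ has constant coefficients. It gives a solution that equals $u$ on $\partial B_1(x^*)$ and lies above $\tilde v$. This solution differs from $u$ at $x^*$. Translating $x^*$ to the origin completes the proof.\qed

\end{document}
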